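# Many Accurate Eigenvalues at Once for One-Dimensional Polynomial Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the cost of computing many energy levels of a fixed confining polynomial potential with guaranteed accuracy. The lowest $K$ levels can be found to $n$ bits in $O(n^{3/2+\varepsilon}K^{1/2})$ bit operations if $K\le n$, and in $\tilde O(Kn)$ operations if $K\ge n$. The second bound is optimal up to logarithms. We also construct, in $\tilde O(n^2)$ operations, a table from which any level $E_k$ is obtained to $n$ bits in $\tilde O(n+\log k)$ operations. The low levels come from a power series summed at all energies simultaneously. The high levels follow from the low ones by extrapolation, with an error controlled by the Riccati equation in the complex plane.

## I. Introduction

Accurate spectra of anharmonic oscillators are the usual benchmark for perturbative and semiclassical methods. A simple way to obtain them is to expand the wave function in powers of $x$ and make it vanish at a distant point. Meurice [1], continuing Ref. [2], showed that this gives the low levels with exponentially small errors, for which he proposed approximate formulas. Mushtaq *et al.* [3] took the method to a million digits. They found that $n$ digits of one level take a time somewhat larger than $n^2$.

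Two general techniques improve on this. The baby-step giant-step method sums such a series at one energy in $n^{3/2+o(1)}$ operations [4,5]. Alternatively, the truncated series can be treated as a polynomial in the energy whose roots are refined together, as is done for Gauss–Legendre nodes [6,7]. We have not found the resulting bounds stated for the eigenvalue problem, but we take them as the state of the art:

| Number of levels | From Refs. [4–7] | This article |
|---|---|---|
| $K\le n^{1/2}$ | $Kn^{3/2+o(1)}$ | $K^{1/2}n^{3/2+\varepsilon}$ |
| $n^{1/2}\le K\le n$ | $\tilde O(n^2)$ | $K^{1/2}n^{3/2+\varepsilon}$ |
| $K\ge n$ | $\tilde O(K^2)$ | $\tilde O(Kn)$ |

The gain is a power of $n$ whenever $K=n^a$ with $a>0$, $a\neq1$. In addition, the quadratic time that the series method spends on one level suffices, up to logarithms, to make every level available in almost linear time. For a single low level we do not improve the exponent $3/2$.

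High levels are traditionally treated with the all-orders WKB rule [8], which has been expanded to very high order [9]. Exponentially small remainders are known for analytic problems [10]. We use an estimate of this kind, proved below in the form required, but we never compute a WKB coefficient.

Section II states the results. In Section III we derive a quantization condition with a uniform remainder, and in Section IV we use it to extrapolate from low to high levels. Section V bounds the error due to a finite box. Sections VI and VII treat the low levels, and Section VIII builds the table.

## II. Basic setting and results

We consider
$$H=-\frac{d^2}{dx^2}+V(x),$$
where $V$ has rational coefficients, degree $2l\ge4$ and leading coefficient $v>0$. No symmetry is assumed. After adding a constant we have $V\ge0$, so the levels are $0<E_0<E_1<\cdots$. We put
$$q=l+1,\qquad \gamma=2l/q>1 .$$

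Computing $E_k$ *to $n$ bits* means finding a binary number with relative error at most $2^{-n}$. We count bit operations on a random-access machine, and $\tilde O$ omits logarithmic factors. The potential is fixed. Positive constants $c,C$, and those in the algorithms, depend only on $V$ and $\varepsilon$. We may assume that $n$ is large.

**Theorem 1.** *For every $\varepsilon>0$, the levels $E_0,\dots,E_{K-1}$ can be computed deterministically to $n$ bits in $O(n^{3/2+\varepsilon}K^{1/2})$ operations if $K\le n$, and in $\tilde O(Kn)$ operations if $K\ge n$.*

**Theorem 2.** *In $\tilde O(n^2)$ operations one can build a table from which, for any given $k$, the level $E_k$ is computed to $n$ bits in $\tilde O(n+\log k)$ operations.*

We use three known tools.

**(A)** Multiplication, division, fixed-order roots, reduction modulo many primes and Chinese remaindering take quasi-linear time. So do multiplication of polynomials, and their multipoint evaluation and interpolation modulo an integer, at points whose differences are units [11].

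**(B)** A polynomial of degree $m$ with coefficients bounded by $2^\tau$ can be evaluated at $m$ points of the unit disc, with error $2^{-w}$, in $\tilde O(m(w+\tau+m))$ operations (Theorem 9 of Kobel and Sagraloff [7], going back to Kirrinnis).

**(C)** Fix $s$ and $\delta>0$. A polynomial over $\mathbb Z/M\mathbb Z$ in $s$ variables, of degree less than $d$ in each, can be evaluated at $N$ points in $O((d^s+N)^{1+\delta}(\log M)^{1+o(1)})$ operations (Kedlaya and Umans [12], Sec. 4).

## III. Quantization from the complex Riccati flow

Let $\psi$ be the real eigenfunction of $E_k$. We define $\mu=\mu_k>0$ by $E_k=v\mu^{-2l}$, and set $y=\mu x$ and $h=\mu^q/\sqrt v$. Then $h^2\psi''=Q\psi$, with the polynomial
$$Q(y,\mu)=\mu^{2l}V(y/\mu)/v-1=y^{2l}-1+O(\mu).$$
The function $\phi=-h\psi'/\psi$ satisfies
$$h\phi'=\phi^2-Q. \tag{1}$$
We will follow $\phi$ along complex paths on which this flow is contracting.

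### The contour

In the strip $|\mathrm{Im}\,y|<\sin(\pi/l)$, cut along $[-1,1]$, let $p(y)=\sqrt{y^{2l}-1}$ be the branch that is positive for $y>1$. It is single-valued and odd, and $p(\bar y)=\overline{p(y)}$. Let $\Gamma$ be the counterclockwise rhombus with vertices $\pm2$ and $\pm i\eta$, where $\eta$ is a small constant.

On the side from $2$ to $i\eta$ we have
$$\mathrm{Re}[(-2+i\eta)p]=-2\,\mathrm{Re}\,p-\eta\,\mathrm{Im}\,p<0 .$$
Indeed, while $\arg y\le\pi/2l$, the number $p$ is nonzero and lies in the closed first quadrant. On the rest of the side $|y|=O(\eta)$, so $p=i+O(\eta^{2l})$ and the expression equals $-\eta+O(\eta^{2l})$.

Consider the four paths $3\to2\to\pm i\eta$ and $-3\to-2\to\pm i\eta$, and call their union $\Sigma$. By symmetry and compactness, their unit tangents $t$ satisfy
$$\mathrm{Re}(tp)\le-2c_0<0. \tag{2}$$

### Approximate solutions

We use an iteration on shrinking domains, in the manner of Neishtadt [13]. Choose $b>0$ so that $p$ is holomorphic and bounded away from zero within distance $3b$ of $\Sigma$. Let $J$ be a positive integer, and allow complex $\mu$ with
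$$|\mu|\le r_J=c_1J^{-1/q},$$
where $c_1$ is a small constant. Define
$$g_{-1}=0,\qquad \phi_i=\sqrt{Q+g_{i-1}},\qquad g_i=h\phi_i',$$
always taking the root close to $p$.

Let $\|\cdot\|_i$ be the supremum over points within distance $2b-ib/J$ of $\Sigma$. Cauchy's estimate gives $\|g_0\|_0\le C|h|$. For $0\le i<J$ it gives
$$\|g_{i+1}-g_i\|_{i+1}\le C|h|J\,\|g_i-g_{i-1}\|_i\le\tfrac12\|g_i-g_{i-1}\|_i ,$$
because $|h|J\le c_1^q/\sqrt v$. By induction all the $g_i$ are $O(|h|)$, so the roots remain defined. Thus $\phi_J$ is holomorphic in $y$ and $\mu$, and on $\Sigma$, uniformly in $J$,
$$\phi_J=p+O(|\mu|),\qquad \rho:=h\phi_J'-\phi_J^2+Q=g_J-g_{J-1}=O(2^{-J}). \tag{3}$$

### Comparison with the eigenfunction

Suppose that $\mu=\mu_k\le r_J$. If $Q>0$ on $[s,\infty)$, then $\psi^2$ is convex and integrable there, so $\psi\psi'<0$. In particular $\phi$ is finite and positive on $[2,\infty)$.

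Let $Q_*^2=\max_{[3,4]}Q$. We have $\phi(3)\le Q_*+1$. Otherwise Eq. (1) would give $h(\phi-Q_*)'\ge(\phi-Q_*)^2$, forcing a pole before $3+h$.

The difference $\delta=\phi-\phi_J$ satisfies
$$h\delta'=(\phi+\phi_J)\delta-\rho .$$
On $[2,3]$ we have $\phi+\phi_J\ge c$. Integrating from $3$ to $2$ gives
$$|\delta(2)|\le Ce^{-c/h}+C2^{-J}\le C2^{-J},$$
since $hJ$ is small.

Now continue along a side of $\Gamma$, with arc length $s$. By Eqs. (2) and (3), as long as $|\delta|\le c_0$,
$$h\frac{d|\delta|}{ds}\le\mathrm{Re}[t(2\phi_J+\delta)]\,|\delta|+|\rho|\le-c_0|\delta|+C2^{-J}.$$
For $J$ at least a constant $J_0$, this keeps $|\delta|\le C2^{-J}<c_0$ up to the end of the side. The paths from $-3$ are treated in the same way. Hence $\psi$ has no zero on $\Gamma$, and
$$\phi=\phi_J+O(2^{-J})\quad\text{on }\Gamma. \tag{4}$$

### Counting the zeroes

By Sturm's theorem $\psi$ has $k$ real zeroes. They are simple and lie in $(-2,2)$. We exclude other zeroes inside $\Gamma$ with Hille's Green transform [14].

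Suppose that $\psi(s+i\tau)=0$, with $|s|\le2$ and $0<\tau\le\eta$. Integration by parts along the vertical segment gives
$$\int_0^\tau\bigl(h^2|\psi'|^2-Q|\psi|^2\bigr)(s+it)\,dt=-ih^2\psi(s)\psi'(s). \tag{5}$$
The real part of Eq. (5) is impossible if $\mathrm{Re}\,Q\le0$ on the segment. This settles $|s|\le1/2$.

For small $\mu$, both $Q'$ and $Q''$ exceed a positive constant on $[1/2,\infty)$. So for $1/2\le s\le2$ and $\eta$ small, Taylor's formula gives
$$\mathrm{Re}\,Q(s+it)\le Q(s),\qquad \mathrm{Im}\,Q(s+it)\ge0 .$$
If $Q(s)\le0$, the real part is again impossible. If $Q(s)>0$, then $\psi(s)\psi'(s)<0$, which contradicts the imaginary part. Reflection and conjugation cover the remaining cases.

The argument principle and Eq. (4) now yield
$$hk=A_J(\mu_k)+O(2^{-J}),\qquad A_J(\mu)=\frac{i}{2\pi}\oint_\Gamma\phi_J\,dy. \tag{6}$$
The function $A_J$ is holomorphic for $|\mu|\le r_J$. By Eq. (3) it equals $\alpha+O(|\mu|)$, where $\alpha=\pi^{-1}\int_{-1}^1\sqrt{1-y^{2l}}\,dy>0$.

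### Solving for the energy

Put $u_k=k^{-1/q}$. Taking one fixed large $J$ in Eq. (6) shows that $cu_k\le\mu_k\le Cu_k$ for large $k$. For general $J\ge J_0$, Eq. (6) can be written as
$$u_k=T_J(\mu_k)\,(1+O(2^{-J})),\qquad T_J(\mu)=\mu\bigl(\sqrt v\,A_J(\mu)\bigr)^{-1/q}=\beta\mu\,(1+O(|\mu|)),$$
with $\beta=(\sqrt v\,\alpha)^{-1/q}$.

For $c_1$ small, Cauchy's estimate gives $|T_J'-\beta|\le\beta/2$ on $|\mu|\le r_J/2$. Hence $T_J$ has a Lipschitz inverse on the image of this disc, and the image contains $|u|<\beta r_J/4$.

Let $R_J=c_2J^{-1/q}$ with $c_2$ small. If $u_k\le R_J$, then $\mu_k\le r_J/2$, and therefore $\mu_k=T_J^{-1}(u_k)(1+O(2^{-J}))$. Since $k^{-\gamma}E_k=v(u_k/\mu_k)^{2l}$, we set $f_J(u)=v\,(u/T_J^{-1}(u))^{2l}$ and $f_*=v\beta^{2l}$. We have proved the following.

**Proposition 1.** *For each $J\ge J_0$ there is a function $f_J$, holomorphic on $|u|\le R_J$, with $|f_J(u)-f_*|\le C|u|$ and*
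$$|k^{-\gamma}E_k-f_J(u_k)|\le C2^{-J}\qquad\text{whenever }u_k\le R_J. \tag{7}$$

By Cauchy's estimate, $|f_J'|\le C$ on $|u|\le R_J/2$. Apply Eq. (7) to $k$ and $k+1$ with the same $J=\lfloor(c_2/2)^qk\rfloor$. This gives $E_k\sim f_*k^\gamma$ and $E_{k+1}-E_k\sim\gamma f_*k^{\gamma-1}$. All levels are simple, so for every $k\ge0$,
$$c(k+1)^\gamma\le E_k\le C(k+1)^\gamma,\qquad E_{k+1}-E_k\ge c(k+1)^{\gamma-1}. \tag{8}$$

## IV. High levels from low levels

We now show that a form of Richardson extrapolation recovers all the high levels from $n+1$ low ones.

Let $B=8eq$ and $J=\lceil n\log_2(4B)\rceil$. Choose an integer constant $\sigma$ so large that
$$u_*:=(\sigma n)^{-1/q}\le R_J/(4B).$$
For $0\le i\le n$, put $k_i=\sigma(n+i)$. Let $t_i\in[0,u_*]$ approximate $u_{k_i}$, and let $y_i$ approximate $k_i^{-\gamma}E_{k_i}$, both within $(4B)^{-n}$. Let $P_n$ be the polynomial of degree at most $n$ with $P_n(t_i)=y_i$.

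**Proposition 2.** *For every $k\ge\sigma n$, we have $|k^{-\gamma}E_k-P_n(u_k)|\le C4^{-n}$.*

*Proof.* The mean value theorem gives $|u_{k_i}-u_{k_j}|\ge|i-j|\,u_*/(2^{1+1/q}qn)$. For large $n$ it follows that
$$|t_i-t_j|\ge|i-j|\,u_*/(4qn). \tag{9}$$
On all of $[0,u_*]$, the sum of the absolute values of the Lagrange basis polynomials is therefore at most
$$\sum_{i=0}^n\frac{(4qn)^n}{i!\,(n-i)!}=\frac{(8qn)^n}{n!}\le B^n .$$

Let $\hat f$ be the Taylor polynomial of $f_J$ of degree $n$. Since $u_*/R_J\le1/(4B)$, we have $|f_J-\hat f|\le C(4B)^{-n}$ on $[0,u_*]$. Eq. (7) and the bound on $f_J'$ give $|y_i-\hat f(t_i)|\le C(4B)^{-n}$. Interpolation reproduces $\hat f$ exactly, so $|P_n-\hat f|\le C4^{-n}$ on $[0,u_*]$. A second use of Eq. (7) finishes the proof. ∎

## V. The error due to the finite box

In Sections V–VII we assume $1\le K\le n$. Using Eq. (8), choose a power of two $\Lambda\ge1$ with $E_K\le\Lambda\le CK^\gamma$. We call $E_j$ *low* if $E_j\le2\Lambda$. There are $O(K)$ low levels.

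Let $X=\lceil C_1n^{1/q}\rceil$ with $C_1$ large, and let $\lambda_0<\lambda_1<\cdots$ be the Dirichlet eigenvalues on $[-X,X]$. We claim that
$$E_j\le\lambda_j\ \text{ for all }j,\qquad \lambda_j\le E_j+4^{-n}\ \text{ for low levels}. \tag{10}$$

The first inequality is the min-max principle. For the second, note that $V-2\Lambda\ge\kappa^2$ on $|x|\ge X/2$, with $\kappa=cX^l$. A normalized low eigenfunction satisfies $\psi^2\le2\|\psi\|\|\psi'\|\le2\sqrt{2\Lambda}$. The maximum principle then gives
$$|\psi(x)|\le Cn^{1/2}e^{-\kappa(|x|-X/2)}\qquad(|x|\ge X/2).$$
So a unit vector $f$ in the span of $\psi_0,\dots,\psi_j$ has norm $\theta\le n^Ce^{-cX^q}$ on $|x|\ge X-1$.

Let $\chi$ be the piecewise linear cutoff equal to $1$ on $|x|\le X-1$ and to $0$ on $|x|\ge X$. Then $\|\chi f\|^2\ge1-\theta^2$, and
$$\int\bigl(|(\chi f)'|^2+V\chi^2f^2\bigr)=\langle\chi^2f,Hf\rangle+\|\chi'f\|^2\le E_j+2\Lambda\theta+\theta^2 .$$
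The min-max principle gives Eq. (10) when $C_1$ is large.

Let $\psi(x;E)$ solve the Schrödinger equation with $\psi(-X)=0$ and $\psi'(-X)=1$. Put $F(E)=\psi(X;E)$. The equation $F=0$ is the quantization condition of Ref. [1], with the gauge function used there set to zero. The function $F$ is entire of order $1/2$, its zeroes $\lambda_j$ are simple, and $F(0)\ge1$. Hadamard's theorem gives
$$F(E)=F(0)\prod_j(1-E/\lambda_j).$$

Let $g>0$ be the minimum of $E_0$ and of all gaps $E_{j+1}-E_j$. The low zeroes are at least $g/2$ apart. We need two consequences:
$$|F(E)|\ge n^{-Cn}\min_j|E-\lambda_j|\qquad(0\le E\le\Lambda), \tag{11}$$
$$\sum_{j\ne k}|E-\lambda_j|^{-1}\le C_2n\qquad(k<K,\ |E-\lambda_k|\le g/4). \tag{12}$$

For Eq. (11), each low factor has modulus at least $|E-\lambda_j|/(3\Lambda)$, and all these distances except one are at least $g/4$. Each remaining factor is at least $e^{-2\Lambda/E_j}$, and $\sum_{j>K}\Lambda/E_j=O(K)$ by Eq. (8).

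For Eq. (12), each low term is at most $4/g$. The other terms are at most $2/E_j$, which is summable.

## VI. Summing the series at many energies

We will meet polynomials whose coefficients are much shorter than the required precision. Tool (B) does not exploit this: it charges the degree times the precision. The next lemma avoids that product. It adapts to real arguments the reduction to several variables used for modular composition in Ref. [12].

**Lemma 1.** *Let $P$ have degree less than $m$ and integer coefficients of modulus less than $2^m$. Let $w\ge m$. At $K$ points of $[0,1]$ with $w$ binary digits, $P$ can be evaluated within $2^{-w}$ in $O((m^2+Kw)^{1+\varepsilon})$ operations.*

*Proof.* Write the coefficients in binary:
$$P(z)=2^{m-1}\sum_{0\le j,a<m}c_{ja}\,z^j2^{-a},\qquad c_{ja}\in\{0,\pm1\}.$$
Fix a large integer $r$ and put $d=\lceil m^{1/r}\rceil$. Let $j_s$ and $a_s$, for $0\le s<r$, be the digits of $j$ and $a$ in base $d$. Define
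$$\Phi(Y;Z)=\sum_{j,a}c_{ja}\prod_{s<r}Y_s^{j_s}Z_s^{a_s}.$$
This polynomial has $2r$ variables and degree less than $d$ in each, and $d^{2r}=O(m^2)$.

For each point $z$, compute the powers $z^{d^s}$ to $w'=Cw$ digits. Write the results as $b_s(1/2)\in[0,1]$, where $b_s(t)$ has degree at most $w'$ and coefficients $0$ or $1$. Put
$$U_z(t)=\Phi\bigl(b_0(t),\dots,b_{r-1}(t);\ t,t^d,\dots,t^{d^{r-1}}\bigr).$$
Then
$$|2^{m-1}U_z(1/2)-P(z)|\le2^m\,m^2\,rd\,2^{-w'}\le2^{-w}.$$
It therefore suffices to find the integer polynomials $U_z$.

They have degree at most $\Delta=rdw'+m$, and their coefficients are bounded by $m^2(w'+1)^{rd}$. Choose a prime in $(\Delta,2\Delta]$, and let $M$ be its least power exceeding twice this bound. Then $\log M=O(d\log w)$.

Working modulo $M$, evaluate the arguments of $\Phi$ at $t=0,\dots,\Delta$ by (A). Evaluate $\Phi$ at all the resulting $K(\Delta+1)$ points in one application of (C). Interpolation then recovers each $U_z$ modulo $M$, and hence exactly.

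The total cost is $O((m^2+Kdw)^{1+\delta}(d\log w)^2)$. Taking $r$ large and $\delta$ small proves the lemma. ∎

From now on, $w=\lceil n\log^2n\rceil$.

**Lemma 2.** *At $O(K)$ energies in $[0,\Lambda]$ with $O(w)$ binary digits, $F$ and $F'$ can be evaluated within $2^{-w}$ in $O(n^{3/2+\varepsilon}K^{1/2})$ operations. If $K=n$, then $\tilde O(n^2)$ operations suffice.*

*Proof.* Put $E=\Lambda z$ and $\psi(-X+2X\xi;E)=\sum_ja_j\xi^j$, so that $F=\sum_ja_j$. Write $4X^2V(-X+2X\xi)=\sum_iW_i\xi^i$. Then $a_0=0$, $a_1=2X$, and
$$(j+1)(j+2)\,a_{j+2}=\sum_{i=0}^{2l}W_i\,a_{j-i}-4X^2\Lambda z\,a_j , \tag{13}$$
with $a_j=0$ for $j<0$.

For complex $|\xi|\le2$ and $|z|\le2$, the differential equation in $\xi$ has a coefficient of size $O(X^{2q}+X^2\Lambda)=O(n^2)$. Gronwall's inequality gives $|\psi|\le e^{Cn}$. By Cauchy's estimates, $a_j$ and $\partial_za_j$ are bounded by $e^{Cn}2^{-j}$ for $|z|\le1$. Thus $N=O(w)$ terms suffice.

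Collect $a_{j+1},\dots,a_{j-2l}$ and the partial sum in a vector of fixed length. Eq. (13) advances this vector by a matrix
$$\frac{M_j(z)}{D(j+1)(j+2)},$$
where $D$ is a common denominator of the coefficients of $V$. The entries of $M_j$ have degree at most one in $z$, with integer coefficients of $O(\log n)$ bits.

Divide the $N$ matrices $M_j$ into groups of at most $m=\lceil\sqrt{Kn}\,\rceil$ consecutive factors. There are $\tilde O(n)/m$ groups. The product of a group has degree at most $m$, with coefficients of $O(m\log n)$ bits. A balanced product tree computes it exactly in $\tilde O(m^2)$ operations.

Evaluate each group product and its derivative at all the energies, to $CN\log n$ digits, by Lemma 1. This costs $O((Kn)^{1+\varepsilon})$ per group, up to powers of $\log n$. Multiply the numerical matrices in order, using the product rule for the derivative. Finally, divide by the common scalar denominator.

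All partial products and their derivatives have norm $n^{O(N)}$, so the stated number of digits absorbs every error. Summing over the groups and renaming $\varepsilon$ gives the first bound.

If $K=n$, there are only $(\log n)^{O(1)}$ groups. Using (B) in place of Lemma 1 gives the second bound. ∎

## VII. The lowest $K$ levels

We first isolate the zeroes of $F$. By Eq. (11), the sign computed from Lemma 2 is correct unless the energy is within $2^{-w}n^{Cn}\le4^{-n}$ of a zero. A computed value of zero is counted as positive.

By Eqs. (8) and (10), the numbers $\lambda_j^{1/\gamma}$ of the low levels are separated by a constant. Take the grid points $(c_3i)^\gamma\le\Lambda$, $i=0,1,\dots$, rounded to $O(\log n)$ digits. There are $O(K)$ of them. For $c_3$ small, at least three whole cells separate consecutive zeroes.

Each of $\lambda_0,\dots,\lambda_{K-1}$ then produces exactly one change of the computed sign, in its own cell or an adjacent one. These are the first $K$ changes.

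Bisect the $K$ cells simultaneously, always keeping opposite computed signs at the ends. Each retained interval stays within $4^{-n}$ of its zero. After $O(\log n)$ rounds we have, for every $k<K$, an energy $E$ whose error $e=E-\lambda_k$ satisfies $|e|\le1/(8C_2n)$.

We now apply Newton's method to all $K$ energies simultaneously. The product formula gives $F'/F=1/e+S$, where $S=\sum_{j\ne k}(E-\lambda_j)^{-1}$. An exact Newton step replaces $e$ by
$$\frac{e^2S}{1+eS}.$$
By Eq. (12), $|eS|\le1/8$. Eq. (11) then gives $|F'|\ge n^{-Cn}$. So the errors of Lemma 2, and rounding to $w$ digits, change the step by at most $4^{-n}$. Hence
$$|e_{\rm new}|\le2C_2n\,e^2+4^{-n}.$$

After $O(\log n)$ steps, $|e|\le2\cdot4^{-n}$. Together with Eq. (10), this gives every $E_k$ with $k<K$ to absolute accuracy $3\cdot4^{-n}$, and so to $n$ bits.

We have used Lemma 2 only $O(\log n)$ times. This proves Theorem 1 for $K\le n$. It also shows that the lowest $n$ levels cost $\tilde O(n^2)$.

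## VIII. A table for the whole spectrum

Apply the last result with $n$ replaced by a large constant multiple of $n$. In $\tilde O(n^2)$ operations we obtain all levels with $k\le2\sigma n$, which we store, and the data $t_i,y_i$ of Section IV.

With $\Omega(u)=\prod_i(u-t_i)$, the interpolating polynomial is
$$P_n(u)=\sum_{i=0}^n\frac{y_i}{\Omega'(t_i)}\,\frac{\Omega(u)}{u-t_i}.$$
We compute $\Omega$ by a product tree, the values $\Omega'(t_i)$ by (B), and the sum along the same tree, as in Sec. 3.1 of Ref. [7].

The coefficients of each subproduct have absolute sum at most $2^{n+1}$, and $|\Omega'(t_i)|\ge n^{-Cn}$ by Eq. (9). Hence $O(n\log n)$ working digits suffice, and the cost is $\tilde O(n^2)$. We obtain coefficients $c_j\in2^{-3n}\mathbb Z$, each within $2^{-3n}$ of the exact one. They satisfy $|c_j|\le2^{L-3n}$ for some $L$ with $3n\le L=O(n\log n)$.

Evaluating $P_n$ directly would cost about $n^2$ per level. We avoid this by tabulating residues, an idea also found in Ref. [12].

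Given $k\ge\sigma n$, let $s$ be the power of two with $2^s\le k<2^{2s}$, and put $I=\lfloor L/s\rfloor$. Since $k^{-(I+1)}\le2^{-L}$, the terms $c_ju_k^j$ with $j\ge q(I+1)$ contribute at most $(n+1)2^{-3n}$. The remaining terms sum to
$$2^{-3n}k^{-I}\sum_{a=0}^{q-1}k^{-a/q}\,G_{s,a}(k),\qquad G_{s,a}(z)=2^{3n}\sum_{i=0}^Ic_{qi+a}\,z^{I-i}, \tag{14}$$
where $c_j=0$ for $j>n$. The polynomials $G_{s,a}$ have integer coefficients, and $|G_{s,a}(k)|\le(L+1)2^{3L}$. For $s>L$ they are constants that do not depend on $s$.

Take all primes $\ell\le CL$. By Chebyshev's bound, we can choose $C$ so that their product exceeds $2(L+1)2^{3L}$. For each of the $O(\log n)$ pairs $(s,a)$ with $s\le L$, and each such prime, tabulate $G_{s,a}(z)\bmod\ell$ at all residues $z$.

By (A), reducing one coefficient modulo all the primes costs $\tilde O(n)$. So does the multipoint evaluation for one prime. The whole table therefore costs $\tilde O(n^2)$.

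To find $E_k$ when $s\le L$, reduce $k$ modulo the primes, read the entries, and recover the integers $G_{s,a}(k)$ by Chinese remaindering. When $s>L$, use the stored constants. Then evaluate Eq. (14) and multiply by $k^\gamma$, in floating point with $O(L)$ digits.

This takes $\tilde O(n+\log k)$ operations. By Proposition 2 and Eq. (8), the relative error is at most $C4^{-n}\le2^{-n}$. Theorem 2 is proved.

For $K\ge n$, building the table and consulting it $K$ times costs $\tilde O(n^2+Kn)=\tilde O(Kn)$. This completes the proof of Theorem 1.

## IX. Conclusions

The power series method can be arranged so that the levels share most of the work. The cost per level falls as $n^{3/2+\varepsilon}/\sqrt K$ until $K$ reaches $n$. From then on it is $n$ up to logarithms, which no algorithm can beat, since $Kn$ bits must be written. The error bounds are proved for every confining polynomial with rational coefficients and degree at least four, including asymmetric multiple wells.

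These results are asymptotic, and we have not implemented the algorithms. The constants depend on $V$, in particular through its smallest gap. Those of tool (C) are very large, but it is needed only for $K<n$. We do not know whether the bound in that range is optimal, and we have not considered problems with several variables.
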